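\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\PHI}{\boldsymbol\Phi}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Po}{\mathrm{Po}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Random $2$-SAT: Replica symmetry breaks at the satisfiability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that random $2$-SAT is replica symmetric at all temperatures if and only if its average degree $d$ is at most the satisfiability threshold $2$. For every $d>2$, we locate the onset of the spin glass phase up to an absolute constant factor, at inverse temperature $\sqrt d/(d-2)$. At zero temperature our argument covers every clause length: the replica symmetric formula for the minimum number of violated clauses in random $k$-SAT is wrong whenever this number is linear in the number of variables. We also identify the limiting marginal distribution of $2$-SAT in the critical window and its scaling behaviour near the threshold. The proof is based on a stability inequality that any exact replica symmetric solution has to satisfy, and on a test function, built from the solution itself, that violates it.
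\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Much of what is known or believed about random constraint satisfaction problems originates in the cavity method of statistical physics \cite{MM}. In its \emph{replica symmetric} form, the method postulates that two typical variables are asymptotically independent under the Gibbs measure. The variable marginals are then described by a stochastic recursion, the density evolution, and the free energy by a functional of its fixed point. For any given model, a basic question is where this description is correct.

For random $2$-SAT, the answer is known below the satisfiability threshold. Let $d$ be the average number of clauses in which a variable occurs, so that the threshold is at $d=2$ \cite{CR,Goerdt}. For $d<2$, Achlioptas et al.\ \cite{2sat} confirmed the prediction of Monasson and Zecchina \cite{MZ} for the number of solutions. They also showed that the empirical distribution of the marginals converges to a fixed point $\pi_d$ of the density evolution. M\"uller, Neininger and Zhu \cite{MNZ} began the study of this measure. They proved that its atoms are the rationals in $(0,1)$ and that a continuous part of full support is present for $d>1$.

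These results stop short of $d=2$. Beyond this point, the natural objects are the assignments that violate the fewest clauses, and the Gibbs measures that penalise each violation by a factor $e^{-\beta}$. The replica symmetric solution extends to this regime \cite{MZ} and gives a one-sided bound \cite{FL,PT}. It is exact when $d\min\{\beta,1\}$ is small enough \cite{MS,Pan14,Tal}. Physicists expect it to fail at low temperatures in the unsatisfiable phase (see e.g.\ \cite{BMW,MM}). For $k$-SAT, however, the rigorous evidence that we are aware of requires a large clause length \cite{CMR}, or a large degree, where the model can be compared to a mean-field spin glass \cite{Pan18}. Recent work on the M\'ezard--Parisi formula \cite{Pan26} concerns the variational problem over all levels of replica symmetry breaking. Our question is whether its lowest level suffices.

The difficulty lies in the inhomogeneity of the marginals that is emphasised in \cite{MNZ}. In a diluted spin glass without external field, the high temperature fixed point is trivial, and its stability can be read off from an explicit condition \cite{GT}. Random $2$-SAT has no trivial fixed point at any positive temperature. For $d>2$, its fixed points are not explicit and are not known to be unique. The purpose of this article is to determine the phase diagram, up to a constant factor in the temperature, without solving the recursion.

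\subsection{Main results}
Fix $k\ge2$ and $d>0$. Let $\PHI=\PHI_n$ be a formula on variables $x_1,\dots,x_n$ with $\Po(dn/k)$ clauses, drawn independently and uniformly from all $2^k\binom nk$ clauses of length $k$. For $\sigma\in\{\pm1\}^n$, let $H(\sigma)$ be the number of violated clauses. For $\beta\in(0,\infty)$, set $Z=\sum_\sigma e^{-\beta H(\sigma)}$ and $\mu_{\PHI,\beta}(\sigma)=e^{-\beta H(\sigma)}/Z$. The free energy and the ground state energy
\[
F(d,\beta)=-\lim_{n\to\infty}\frac{\E\log Z}{\beta n},\qquad F(d,\infty)=\lim_{n\to\infty}\frac{\E\min_\sigma H(\sigma)}{n}
\]
exist by \cite{BGT}. For $\beta<\infty$, the model is \emph{replica symmetric} at $(d,\beta)$ if
\begin{equation}\label{eq:RS}
\lim_{n\to\infty}\E\big[\Cov_{\mu_{\PHI,\beta}}(\sigma_1,\sigma_2)^2\big]=0 .
\end{equation}

We write the replica symmetric formula in a way that includes $\beta=\infty$. Let $\zeta=1-e^{-\beta}$ and $p(y)=(1-e^{-\beta y})/\zeta$. For $y_1,\dots,y_l\in[0,1]$ and $a,b\ge0$, put
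\[
V(y_1,\dots,y_l)=-\frac1\beta\log\Big(1-\zeta\prod_{j=1}^l p(y_j)\Big),\qquad S(a,b)=-\frac1\beta\log\big(e^{-\beta a}+e^{-\beta b}\big).
\]
For $\beta=\infty$, both $V$ and $S$ denote the minimum of their arguments. Given a probability measure $\nu$ on $[0,1]$, let $y_1,y_2,\dots$ be independent samples from $\nu$. Let $A$ and $B$ be independent, each a sum of $\Po(d/2)$ independent copies of $u=V(y_1,\dots,y_{k-1})$. Define
\[
\cE_\beta(\nu)=\E S(A,B)-\frac{d(k-1)}k\,\E V(y_1,\dots,y_k),\qquad F^{\RS}(d,\beta)=\max_\nu\cE_\beta(\nu).
\]
The maximum is attained, since $\cE_\beta$ is weakly continuous. For finite $\beta$, $-\beta\cE_\beta(\nu)$ is the usual Bethe functional, with $p(y_j)$ playing the role of the probability that a literal is false. The following is standard, and we recall its proof in Section~\ref{sec:prelim}.

\begin{proposition}[\cite{ASS,CP,FL,PT}]\label{prop:known}
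We have $F(d,\beta)\ge F^{\RS}(d,\beta)$ for all $\beta\in(0,\infty]$. If $\beta<\infty$ and the model is replica symmetric at $(d,\beta)$, then equality holds.
\end{proposition}

Thus the strict inequality $F>F^{\RS}$ means that no fixed point of the density evolution gives the correct free energy. For finite $\beta$, it also means that \eqref{eq:RS} fails. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k=2$. There are absolute constants $0<c<C$ such that the following hold.
\begin{itemize}
\item[i)] If $d\le2$, the model is replica symmetric for all $\beta<\infty$, and $F=F^{\RS}$ for all $\beta\le\infty$.
\item[ii)] If $d>2$ and $\beta\le c\sqrt d/(d-2)$, the model is replica symmetric, and $F=F^{\RS}$.
\item[iii)] If $d>2$ and $C\sqrt d/(d-2)\le\beta\le\infty$, then $F>F^{\RS}$.
\end{itemize}
\end{theorem}

Part i) is a simple variant of the contraction argument in \cite{2sat}, and the substance lies in ii) and iii). They show that a spin glass phase starts exactly at the satisfiability threshold, and that its critical temperature vanishes linearly in $d-2$. For comparison, the contraction argument alone gives replica symmetry only for $\beta$ up to order $\log(1/(d-2))$. At zero temperature, the failure of the formula is not specific to $k=2$.

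\begin{theorem}\label{thm:zero}
For every $k\ge2$ and $d>0$, we have $F(d,\infty)=F^{\RS}(d,\infty)$ if and only if $F(d,\infty)=0$. If $F(d,\infty)>0$, then $F(d,\beta)>F^{\RS}(d,\beta)$ for all sufficiently large $\beta$.
\end{theorem}

The scale $1/(d-2)$ is already visible in the marginals of a uniformly random solution. For a satisfiable $2$-SAT formula, let $\pi_{\PHI}$ be the empirical distribution of these marginals. Let $K_1$ denote the modified Bessel function of the second kind of order one.

\begin{theorem}\label{thm:crit}
Let $k=2$. There is a probability measure $\pi_2$ on $(0,1)$ with the following properties, where $\kappa=\int\log(x)\log(1-x)\,\pi_2(\mathrm dx)$.
\begin{itemize}
\item[i)] If $d=d_n\to2$ and $\liminf\pr(\PHI\text{ is satisfiable})>0$, then, conditionally on satisfiability, $\pi_{\PHI}\to\pi_2$ weakly in probability.
\item[ii)] As $x\downarrow0$, we have $\pi_2([0,x])\sim\sqrt{2\kappa}/(\pi\log(1/x))$.
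\item[iii)] As $d\uparrow2$, we have $\pi_d\to\pi_2$ weakly. Moreover, with $\eps=1-d/2$ and any $t>0$,
\[
\frac1\eps\,\pi_d\big([0,e^{-t/\eps}]\big)\longrightarrow\frac1\pi\int_{t/\sqrt{2\kappa}}^\infty\frac{K_1(s)}s\dd s .
\]
\end{itemize}
\end{theorem}

By \cite{BBCKW}, part i) applies throughout the critical window $d=2+O(n^{-1/3})$. Some questions remain open. We do not show that there is a single transition between the two bounds in Theorem~\ref{thm:main}, and we do not determine the number of levels of replica symmetry breaking.

\subsection{Proof strategy}
At positive temperature, Theorem~\ref{thm:main} consists of two statements.

\begin{proposition}\label{prop:rsb}
There is an absolute constant $C$ such that $F(d,\beta)>F^{\RS}(d,\beta)$ whenever $k=2$, $d>2$ and $C\sqrt d/(d-2)\le\beta<\infty$.
\end{proposition}

\begin{proposition}\label{prop:rs}
There is an absolute constant $c>0$ such that for $k=2$ and $\beta<\infty$, the model is replica symmetric if $d\le2$, or if $d>2$ and $\beta\le c\sqrt d/(d-2)$.
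\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For finite $\beta$, combine Propositions~\ref{prop:known}, \ref{prop:rsb} and~\ref{prop:rs}. The case $\beta=\infty$ of i) follows by letting $\beta\to\infty$, see \eqref{eq:cont} below. For $d>2$ and $\nu=(1-q)\delta_0+q\delta_1$ with small $q>0$,
\[
F(d,\infty)\ge\cE_\infty(\nu)\ge(1-e^{-dq/2})^2-dq^2/2>0 .
\]
Hence Theorem~\ref{thm:zero} gives the case $\beta=\infty$ of iii).
\end{proof}

To prove Theorem~\ref{thm:zero} and Proposition~\ref{prop:rsb}, we assume that $F=F^{\RS}$. A maximiser of $\cE_\beta$ is then a fixed point that cannot be improved by one step of replica symmetry breaking. In Section~\ref{sec:stab}, we let a small fraction of the fields fluctuate between two values and deduce a stability inequality. It is a finite-difference form of the condition of de Almeida and Thouless \cite{AT}. Perturbing an interpolation bound in this way goes back to Toninelli \cite{Ton}, and it was used for a sparse model at zero temperature by Bartha, Sun and Zhang \cite{BSZ}.

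The main new step is to show that \emph{every} candidate fixed point is unstable. The stability inequality bounds the norm of a convolution operator on an interval. Because the cavity field is compound Poisson, we can compute exactly how this operator acts on the size-biased tail $t\mapsto\E[y;\,y>|t|]$. At zero temperature, the operator increases this function by at least a positive constant, which proves Theorem~\ref{thm:zero} (Section~\ref{sec:zero}). At positive temperature, entropy acts as a noise that competes with this gain. In Section~\ref{sec:rsb}, we show that for bounded $d$ the gain wins once $(d-2)\beta$ is large.

For Proposition~\ref{prop:rs}, proved in Section~\ref{sec:rs}, we use the extremal boundary conditions of \cite{2sat} when $d\le3$. We replace the $L^1$-contraction of that paper by an $L^2$-estimate in Fourier space, which benefits from the same noise. Larger degrees are treated by a cavity argument in the style of Talagrand \cite{Tal}. The Fourier estimate also leads to Theorem~\ref{thm:crit} in Section~\ref{sec:crit}.

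\section{Preliminaries}\label{sec:prelim}
Let $\psi(x)=1/(1+e^{-x})$ and $x^+=\max\{x,0\}$. We write $\E[X;\mathcal A]$ for $\E[X\mathbf 1_{\mathcal A}]$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R)$. Since $\max_je^{-\beta y_j}\le e^{-\beta V}\le\sum_je^{-\beta y_j}$, the functions $V$ and $S$ are within $O(1/\beta)$ of the minimum of their arguments. Also $e^{-\beta\min H}\le Z\le2^ne^{-\beta\min H}$. Therefore, for fixed $d$ and $k$,
\begin{equation}\label{eq:cont}
|F(d,\beta)-F(d,\infty)|+|F^{\RS}(d,\beta)-F^{\RS}(d,\infty)|=O(1/\beta).
\end{equation}

\subsection{Cavity fields}
The \emph{cavity field} associated with $\nu$ is $h=B-A$. It is a sum of $\Po(d)$ independent copies of $u$ with independent uniform signs. The Mecke formula for Poisson processes gives, for $G$ of at most polynomial growth and $u$ independent of $h$,
\begin{equation}\label{eq:mecke}
\E[hG(h)]=\frac d2\,\E\big[u\,(G(h+u)-G(h-u))\big].
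\end{equation}
Take $G=\mathbf 1_{(t,\infty)}$ and use the symmetry of $h$. With $f_u(t)=\E[u;\,u>|t|]$, we obtain
\begin{equation}\label{eq:stein}
\frac d2\,\E f_u(t+h)=\E[h;\,h>|t|]\qquad\text{for almost all }t\in\R .
\end{equation}

Let $Y(x)=-\beta^{-1}\log(1-\zeta\psi(\beta x))$ for finite $\beta$, and $Y(x)=\min\{1,x^+\}$ for $\beta=\infty$. The density evolution maps $\nu$ to the law $\BP(\nu)$ of $Y(h)$. A direct computation shows that
\begin{equation}\label{eq:add}
S\big(a+V(y_1,\dots,y_{k-1}),b\big)-S(a,b)=V\big(y_1,\dots,y_{k-1},Y(b-a)\big).
\end{equation}
We also note that $S(a,b)=(a+b)/2-L(b-a)$, where $L(x)=\beta^{-1}\log(2\cosh(\beta x/2))$ for finite $\beta$, and $L(x)=|x|/2$ for $\beta=\infty$.

\begin{lemma}\label{lem:fix}
Assume that $k=2$ and $\beta<\infty$, or that $\beta=\infty$ and $F^{\RS}(d,\infty)>0$. Then every maximiser $\nu$ of $\cE_\beta$ satisfies $\BP(\nu)=\nu$. In the first case, $\supp\nu=[0,1]$. In the second case, $\supp\nu$ is either $[0,1]$ or $[0,1]\cap N^{-1}\mathbb Z$ for some integer $N\ge1$.
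\end{lemma}

\begin{proof}
Let $\hat\nu=\BP(\nu)$. By the Mecke formula and \eqref{eq:add}, the right derivative of $s\mapsto\cE_\beta(\nu+s(\hat\nu-\nu))$ at $0$ is
\[
d(k-1)\int V\dd\big((\hat\nu-\nu)^{\otimes2}\otimes\nu^{\otimes(k-2)}\big),
\]
and by maximality it is at most $0$.

In the first case, the integral equals $\beta^{-1}\sum_{r\ge1}r^{-1}\zeta^r(\int p^r\dd(\hat\nu-\nu))^2$, so $\hat\nu=\nu$. In the second case, it equals $\int_0^1(\hat Q-Q)^2Q^{k-2}\dd t$, where $Q(t)=\nu((t,1])$ and $\hat Q(t)=\hat\nu((t,1])$. The functional $\cE_\infty$ is homogeneous of degree one under dilations of $\nu$, and its maximum is positive. Hence $1\in\supp\nu$. Thus $Q>0$ on $[0,1)$, and again $\hat\nu=\nu$.

The support $G$ of $h$ is the closed subgroup of $\R$ generated by the support of $u$, which is $\supp\nu=\overline{Y(G)}$. In the first case, $Y>0$ and $Y(x)\to0$ as $x\to-\infty$. So $G$ contains arbitrarily small positive numbers, and $G=\R$. In the second case, $1\in G$, so $G$ is $\R$ or $N^{-1}\mathbb Z$.
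\end{proof}

\subsection{The interpolation bound}
Call each of the samples $y_j$ that enter $S=S(A,B)$ or $V=V(y_1,\dots,y_k)$ a \emph{slot}. Let $\Pi$ be a probability distribution on the probability measures on $[0,1]$. We now generate the slots in two stages. Each slot first receives an independent measure drawn from $\Pi$, and then a value drawn from this measure. Let $\E'$ denote expectation over the second stage only. The following is the one-step bound of Franz and Leone \cite{FL} and Panchenko and Talagrand \cite{PT}.

\begin{lemma}\label{lem:interp}
For all $\beta\in(0,\infty]$, all $\gamma\in(0,\beta)$ and all $\Pi$,
\[
F(d,\beta)\ge-\frac1\gamma\,\E\log\E'e^{-\gamma S}+\frac{d(k-1)}{k\gamma}\,\E\log\E'e^{-\gamma V}.
\]
\end{lemma}

\begin{proof}
We recall the argument, since our trial measures need not be symmetric under negation. By uniform convergence, we may assume $\beta<\infty$. Let $(v_\alpha)$ be Poisson--Dirichlet weights with parameter $m=\gamma/\beta$. Every slot carries conditionally independent values $y^\alpha$, one for each $\alpha$. For $t\in[0,1]$, weight a pair $(\sigma,\alpha)$ by $v_\alpha$ and by the following independent factors:
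\begin{itemize}
\item $\Po(tdn/k)$ factors $1-\zeta\mathbf 1\{\sigma\text{ violates }a\}$, for random clauses $a$;
\item $\Po((1-t)dn)$ factors $1-\zeta\mathbf 1\{\sigma\text{ falsifies }\ell\}\prod_{j<k}p(y_j^\alpha)$, for random literals $\ell$;
\item $\Po(td(k-1)n/k)$ factors $1-\zeta\prod_{j\le k}p(y_j^\alpha)$.
\end{itemize}
Let $n\phi(t)$ be the expected logarithm of the total weight. Expanding logarithms gives
\[
\phi'(t)=-\frac dk\sum_{r\ge1}\frac{\zeta^r}r\,\E\big[a_r^k-ka_rb_r^{k-1}+(k-1)b_r^k\big]+O(1/n).
\]
Here, for $r$ independent samples $(\sigma^l,\alpha^l)$ from the weighted measure, $a_r$ is the fraction of literals that are false in all $\sigma^l$, and $b_r$ is the mean of $\prod_lp(y^{\alpha^l})$ over a new slot. As $a_r,b_r\ge0$, convexity gives $\phi(1)\le\phi(0)+O(1/n)$. Both endpoints are evaluated by the identity $\E\log\sum_\alpha v_\alpha X_\alpha=m^{-1}\log\E X_1^m$, valid for i.i.d.\ $X_\alpha$ that are bounded away from $0$ and $\infty$. This gives the claim.
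\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:known}]
The inequality is Lemma~\ref{lem:interp} with $\Pi$ concentrated on Dirac measures.

For the converse, let $\PHI'$ have $n$ variables and $\Po(d(n+1-k)/k)$ clauses. We obtain $\PHI_n$ from $\PHI'$ by adding $\Po(d(k-1)/k)$ clauses. We obtain $\PHI_{n+1}$ from $\PHI'$ by adding a new variable together with $\Po(d)$ clauses that contain it. The formula $\PHI'$ is within total variation distance $o(1)$ of $\PHI_n$, so it inherits \eqref{eq:RS}. Asymptotic independence of a random pair of variables implies asymptotic independence of any fixed number of random variables \cite{BC,CP}. Therefore
\[
\E\log Z(\PHI_{n+1})-\E\log Z(\PHI_n)=-\beta\,\E\cE_\beta(\nu_n)+o(1)\ge-\beta F^{\RS}+o(1),
\]
where $\nu_n$ is the empirical distribution of the numbers $p^{-1}(\mu_{\PHI',\beta}(\ell\text{ is false}))$ over all literals $\ell$. Summing over $n$ gives $F\le F^{\RS}$.
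\end{proof}

\section{A stability inequality}\label{sec:stab}
Let $\nu$ be a probability measure on $[0,1]$, and let $\tau$ be a probability measure on $(\supp\nu)^2$. Draw two pairs $(y_1',y_1'')$ and $(y_2',y_2'')$ from $\tau$. For a function of $y_1$ and $y_2$, let $\Delta_i$ denote its value at $y_i=y_i''$ minus its value at $y_i=y_i'$. Let $z_1,z_2$ have law $\nu^{\otimes(k-2)}$, let $s_1,s_2$ be uniform signs, and let $h$ be the cavity field of $\nu$. All these random variables are independent.

\begin{proposition}\label{prop:stab}
Let $\beta\in(0,\infty]$. If $\BP(\nu)=\nu$ and $\cE_\beta(\nu)=F(d,\beta)$, then for every such $\tau$,
\begin{equation}\label{eq:stab}
d(k-1)\,\E\Big[\big(\Delta_1\Delta_2L\big(h+s_1V(y_1,z_1)+s_2V(y_2,z_2)\big)\big)^2\Big]\le\E\Big[\big(\Delta_1\Delta_2V(y_1,y_2,z_1)\big)^2\Big].
\end{equation}
\end{proposition}

\begin{proof}
Denote the expectations on the left and on the right by $M_L$ and $M_V$. Both are weakly continuous in $\tau$. The measures whose two marginals are bounded by a multiple of $\nu$ are weakly dense, so we may assume that $\tau$ is one of them. Let $\bar\tau$ be the average of its two marginals.

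For small $\delta>0$, define $\Pi$ as follows. With probability $\delta$, a slot is \emph{active}. It then receives a pair from $\tau$, and in the second stage a fair coin selects one of the two coordinates. Otherwise, the slot receives the Dirac measure at a sample from $(\nu-\delta\bar\tau)/(1-\delta)$. In total, each slot has law $\nu$.

Given the first stage, the oscillation of $S$ is at most the number of summands in $A$ and $B$. Hence, as $\gamma\downarrow0$, Lemma~\ref{lem:interp} yields
\[
F\ge\cE_\beta(\nu)-\frac\gamma2\Big(\E\Var'S-\frac{d(k-1)}k\,\E\Var'V\Big)+O(\gamma^2).
\]
Since $F=\cE_\beta(\nu)$, it follows that
\begin{equation}\label{eq:var}
\E\Var'S\ge\frac{d(k-1)}k\,\E\Var'V .
\end{equation}

Given the first stage, $S$ and $V$ are functions of the coins of the active slots. For such a function $G$ with Fourier--Walsh coefficients $\hat G(T)$, we have $\Var'G=I(G)-R(G)$, where
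\[
I(G)=\sum_T|T|\,\hat G(T)^2=\frac14\sum_{i\text{ active}}\E'\big[(\Delta_iG)^2\big],\qquad R(G)=\sum_{|T|\ge2}(|T|-1)\,\hat G(T)^2 .
\]
Let $M_1=\E[(\Delta_1V(y_1,\dots,y_k))^2]$, where $y_2,\dots,y_k$ are independent with law $\nu$. Clearly $\E I(V)=k\delta M_1/4$. By \eqref{eq:add} and $\BP(\nu)=\nu$, an additional summand changes $S$ in the same way as a copy of $V$ whose last argument has law $\nu$. The Mecke formula therefore gives $\E I(S)=d(k-1)\delta M_1/4$. These contributions cancel in \eqref{eq:var}, which becomes
\begin{equation}\label{eq:R}
\E R(S)\le\frac{d(k-1)}k\,\E R(V).
\end{equation}

We have $R\ge0$ always, $R=0$ if at most one slot is active, and $R(G)=(\Delta_1\Delta_2G)^2/16$ if exactly two are. As $\delta\to0$, the law of an inactive slot tends to $\nu$ in total variation. Thus
\[
16\,\E R(V)=\delta^2\binom k2M_V+o(\delta^2).
\]
In $S$, two active slots belong either to the same summand, in which case we use \eqref{eq:add} again, or to two different summands. Hence
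\[
16\,\E R(S)\ge\delta^2\Big(d\binom{k-1}2M_V+\frac{d^2(k-1)^2}2M_L\Big)+o(\delta^2).
\]
Since $\frac{d(k-1)}k\binom k2-d\binom{k-1}2=\frac{d(k-1)}2$, inserting both estimates into \eqref{eq:R} proves \eqref{eq:stab}.
\end{proof}

\section{Proof of Theorem~\ref{thm:zero}}\label{sec:zero}
Let $\beta=\infty$. If $F=0$, then $F\ge F^{\RS}\ge\cE_\infty(\delta_0)=0$, so equality holds. The last assertion of the theorem follows from the first one and \eqref{eq:cont}. It remains to exclude that $F=F^{\RS}>0$.

Assume this, and let $\nu$ be a maximiser. Lemma~\ref{lem:fix} and Proposition~\ref{prop:stab} apply. For $y\sim\nu$ and $|t|<1$, set
\[
f(t)=\E[y;\,y>|t|],\qquad q(t)=\pr(y>|t|)^{k-2},
\]
and let both functions vanish for $|t|\ge1$. They are positive on $(-1,1)$.

\begin{lemma}\label{lem:upper}
We have $\displaystyle\frac{d(k-1)}2\,\E\int(fq)(t)\,(fq)(t+h)\dd t\le\int f(t)^2q(t)\dd t$.
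\end{lemma}

\begin{proof}
We apply \eqref{eq:stab} to pairs with $y_i'<y_i''$. Let $I_i=[y_i',y_i'']$. Let $m_i$ be the smallest entry of $z_i$, with $m_i=1$ for $k=2$, and let $J_i=I_i\cap[0,m_i]$. Since $V=\int_0^1\prod_j\mathbf 1\{y_j>t\}\dd t$ and $L''=\delta_0$, the two second differences in \eqref{eq:stab} are lengths of intersections:
\[
|\Delta_1\Delta_2L|=\big|(h+s_1J_1)\cap(-s_2J_2)\big|,\qquad\Delta_1\Delta_2V=\big|I_1\cap I_2\cap[0,m_1]\big| .
\]

Suppose first that $\supp\nu=[0,1]\cap N^{-1}\mathbb Z$. Then $h$ takes values in $N^{-1}\mathbb Z$, and $f$ and $q$ are constant on the open cells of this lattice. Let $\tau$ choose a cell in $[0,1]$ with probability proportional to the value of $f$ on it. Each of the two intersections is a full cell or has length zero. Up to a common positive factor,
\begin{equation}\label{eq:MM}
M_L=\frac14\,\E\int(fq)(t)\,(fq)(t+h)\dd t,\qquad M_V=\frac12\int f(t)^2q(t)\dd t,
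\end{equation}
and the claim follows.

Suppose now that $\supp\nu=[0,1]$. Let $I_i=[t_i,t_i+a]$, where $t_i$ has a density proportional to $f$ on $(0,1-a)$. Two intervals of length $a$ at offset $x$ overlap in length $(a-|x|)^+$. After normalisation, the square of this function is an approximate identity as $a\downarrow0$. We bound $M_L$ from below by restricting to the event that $m_i\ge t_i+a$ for $i=1,2$. We bound $M_V$ from above by replacing $\Delta_1\Delta_2V$ with $|I_1\cap I_2|\mathbf 1\{m_1>t_1\}$. The functions $f$ and $q$ are bounded, and translations are continuous in $L^2$. So, after division by a common positive factor, these two bounds converge to the expressions in \eqref{eq:MM}.
\end{proof}

\begin{lemma}\label{lem:lower}
For almost all $t\in(-1,1)$, we have $\frac d2\,\E(fq)(t+h)\ge f(t)+\E(h-1)^+$.
\end{lemma}

\begin{proof}
As $u=\min_{j<k}y_j\le y_1$, we have $f_u\le fq$ on $\R$. By \eqref{eq:stein}, the left hand side is therefore at least $\E[h;\,h>|t|]$. Since $y$ has the law of $\min\{1,h^+\}$, this equals $f(t)+\E(h-1)^+$ for $|t|<1$.
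\end{proof}

The support of $h$ is a non-trivial group, so $\E(h-1)^+>0$. Multiplying the inequality of Lemma~\ref{lem:lower} by $(fq)(t)$ and integrating over $(-1,1)$ contradicts Lemma~\ref{lem:upper}. This proves Theorem~\ref{thm:zero}.\qed

\section{Proof of Proposition~\ref{prop:rsb}}\label{sec:rsb}
Let $k=2$, $d>2$ and $\beta<\infty$. Assume that $F=F^{\RS}$, and let $\nu$ be a maximiser. We have to show that $\beta=O(\sqrt d/(d-2))$.

In this section we multiply all fields by $\beta$. Thus we put $\theta=\beta h$, and $u$ now denotes $\beta y$ with $y\sim\nu$. Then $\theta$ is a sum of $\Po(d)$ copies of $\pm u$, and \eqref{eq:mecke} and \eqref{eq:stein} hold with $\theta$ in place of $h$. By Lemma~\ref{lem:fix}, $u$ has the law of $g(\theta)$, where
\begin{equation}\label{eq:g}
g(x)=\log(1+e^x)-\log(1+e^{x-\beta}).
\end{equation}
With $\bar x=\min\{x^+,\beta\}$, the bounds $x^+\le\log(1+e^x)\le x^++e^{-|x|}$ and $0<g<\beta$ give
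\begin{equation}\label{eq:gb}
g(x)^2\le\bar x^2+2,\qquad\bar x^2\le g(x)^2+2\beta e^{-|x-\beta|}.
\end{equation}

\subsection{The stability inequality at positive temperature}
Since $\nu$ has full support, we may apply \eqref{eq:stab} to pairs $(y,y+a)$, divide by $a^4$ and let $a\downarrow0$. For every bounded even function $f\ge0$ that vanishes outside $[-\beta,\beta]$, this gives
\begin{equation}\label{eq:at}
\frac d4\,\E\iint_{\R^2}f(t)f(t')\,\psi'(\theta+t+t')^2\dd t\dd t'\le\iint_{(0,\beta)^2}f(t)f(t')\,U(t,t')^2\dd t\dd t' .
\end{equation}
Here $U$ is the mixed derivative of $\beta V(t/\beta,t'/\beta)$, namely
\[
U(t,t')=\frac{\zeta e^{-t-t'}}{\big(\zeta-(1-e^{-t})(1-e^{-t'})\big)^2}=\frac{\zeta\,\psi'(t-t')}{(1-r)^2},\qquad r=\frac1{e^t+e^{t'}}+\frac1{e^{\beta-t}+e^{\beta-t'}} .
\]
For $\beta\le2$, the first expression gives $U\le e^{2\beta}/\zeta=O(1/\beta)$. For $\beta\ge2$, both terms of $r$ are at most $1/2$, and one of them is at most $1/e$. Also $r\le e^{-t}+e^{t-\beta}$. Hence
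\begin{equation}\label{eq:U}
U(t,t')^2\le\psi'(t-t')^2\big(1+O(e^{-t}+e^{t-\beta})\big)\qquad(\beta\ge2).
\end{equation}

\subsection{Large degrees}
Assume that $\beta\sqrt d\ge1$, and take $f=\mathbf 1_{[-\beta,\beta]}$. By the bounds on $U$, the right hand side of \eqref{eq:at} is $O(1+\beta)$.

Let $\ell=\max\{1,\beta\}$. If $|\theta|\le\ell$, the double integral on the left is $\Omega(\beta^2/\ell)$. The field $\theta$ is the difference of two i.i.d.\ variables with variance at most $d\beta^2/2$. By Chebyshev's inequality, each of them lies in a fixed interval of length $2\beta\sqrt d$ with probability at least $1/2$. This interval is covered by at most $3\beta\sqrt d/\ell$ disjoint intervals of length $\ell$. By the Cauchy--Schwarz inequality, $\pr(|\theta|\le\ell)\ge\ell/(12\beta\sqrt d)$.

Thus \eqref{eq:at} implies $\beta\sqrt d=O(1+\beta)$. Consequently, there is an absolute constant $d_0$ such that $\beta=O(1/\sqrt d)$ whenever $d\ge d_0$. This proves the proposition for $d\ge d_0$.

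\subsection{Bounded degrees}
Let $2<d\le d_0$, and put $\eps=d/2-1$ and $b=\eps\beta$. We assume that $b$ exceeds a large absolute constant, so that in particular $\beta\ge2$, and derive a contradiction. All implied constants may depend on $d_0$. Write $Kf(t)=\E f(t+\theta)$.

\begin{lemma}\label{lem:ray}
If $f\ge0$ is bounded, even, non-increasing on $[0,\infty)$ and zero outside $[-\beta,\beta]$, then
\[
\big\langle f,\tfrac d2Kf-f\big\rangle\le O(\|f\|_\infty^2).
\]
\end{lemma}

\begin{proof}
The function $J=6(\psi')^2$ is an even probability density with exponential tails. By \eqref{eq:at} and \eqref{eq:U},
\[
\tfrac d2\langle f,K(J*f)\rangle\le\langle f,J*f\rangle+O(\|f\|_\infty^2)\le\langle f,f\rangle+O(\|f\|_\infty^2).
\]
The total variation of $f$ is at most $2\|f\|_\infty$, so $\|J*f-f\|_1=O(\|f\|_\infty)$. We may therefore replace $J*f$ by $f$ on the left at a cost of $O(\|f\|_\infty^2)$.
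\end{proof}

We next collect three estimates on the fixed point.

\begin{lemma}\label{lem:tail}
For all $t>0$, we have $\pr(|\theta|>t)+\pr(u>t)=O(\eps+1/t)$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=1-e^{-x^2/(2t^2)}$, which is the mean of $1-\cos(\xi x)$ over a centred Gaussian $\xi$ with variance $t^{-2}$. Let $W=d\,\E\varphi(u)\le d_0$. Since $\E\cos(\xi\theta)=\exp(-d\,\E[1-\cos(\xi u)])$ for each fixed $\xi$, Jensen's inequality gives $\E\varphi(\theta)\le1-e^{-W}$.

By \eqref{eq:gb}, $\varphi(g(x))\le\varphi(x^+)+t^{-2}$. As $\theta$ is symmetric, we obtain $W\le(1+\eps)(1-e^{-W})+d/t^2$. Because $W-1+e^{-W}\ge W^2/(2+W)$, it follows that $W^2=O(\eps W+t^{-2})$. Thus $W=O(\eps+1/t)$, and Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:second}
We have $\E u^2=\Omega(b\beta)$.
\end{lemma}

\begin{proof}
Let $f(t)=(1-|t|/\beta)^+$, so that $\|f\|_2^2=2\beta/3$ and $\|f'\|_2^2=2/\beta$. Then
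\[
\langle f,Kf\rangle=\|f\|_2^2-\tfrac12\E\|f-f(\cdot+\theta)\|_2^2\ge\frac{2\beta}3-\frac{\E\theta^2}\beta=\frac{2\beta}3-\frac{d\,\E u^2}\beta .
\]
Lemma~\ref{lem:ray} now gives $d^2\,\E u^2/(2\beta)\ge2b/3-O(1)$.
\end{proof}

\begin{lemma}\label{lem:over}
We have $\E(\theta-\beta)^+=\Omega(b^2/\beta)$.
\end{lemma}

\begin{proof}
By symmetry, $\E(\theta^+)^2=(1+\eps)\E u^2$. Lemma~\ref{lem:tail} gives $\E e^{-|\theta-\beta|}\le\pr(\theta>\beta/2)+e^{-\beta/2}=O(\eps)$. Hence, by \eqref{eq:gb} and Lemma~\ref{lem:second},
\[
\E\big[(\theta^+)^2-\bar\theta^2\big]\ge\eps\,\E u^2-O(b)=\Omega(b^2).
\]
On the other hand, $(x^+)^2-\bar x^2\le5\beta(x-\beta)^++4x(x-3\beta)^+$ for all real $x$. Since $u\le\beta$, \eqref{eq:mecke} shows that
\[
\E\big[\theta(\theta-3\beta)^+\big]\le d\beta^2\,\pr(\theta>2\beta)\le d\beta\,\E(\theta-\beta)^+ .
\]
Therefore $\E[(\theta^+)^2-\bar\theta^2]\le(5+4d)\beta\,\E(\theta-\beta)^+$, and the claim follows.
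\end{proof}

We now test Lemma~\ref{lem:ray} with a truncation of $f_u(t)=\E[u;\,u>|t|]$. By Lemma~\ref{lem:tail}, there is a constant $C_1$ such that for $0<t<\beta$,
\[
f_u(t)=t\,\pr(u>t)+\int_t^\beta\pr(u>s)\dd s\le C_1\big(b+\log(\beta/t)\big).
\]
Let $M=C_1b$, $f=\min\{f_u,M\}$ and $f_1=f_u-f$. Then $\|f_1\|_1=O(\beta)$. Since $\|f_u\|_1=2\E u^2$, Lemma~\ref{lem:second} gives $\|f\|_1=\Omega(b\beta)$. We estimate
\[
X=\big\langle f,\tfrac d2Kf_u-f_u\big\rangle
\]
in two ways.

First, $f=M$ wherever $f_1>0$, so $\langle f,Kf_1\rangle\le M\|f_1\|_1=\langle f,f_1\rangle$. Together with Lemma~\ref{lem:ray}, this gives
\[
X\le O(M^2)+\eps M\|f_1\|_1=O(b^2).
\]

Second, let $\Psi(x)=\int_0^xf$. By \eqref{eq:stein} and Fubini's theorem,
\[
X=2\,\E\big[\theta^+\Psi(\bar\theta)-g(\theta)\Psi(g(\theta))\big]=\|f\|_1\,\E(\theta-\beta)^++2\,\E\big[\bar\theta\Psi(\bar\theta)-g(\theta)\Psi(g(\theta))\big].
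\]
On $[0,\infty)$, the function $x\Psi(x)$ is non-decreasing, with derivative at most $2Mx$. By \eqref{eq:gb}, the last expectation is thus at least $-2M$. Lemma~\ref{lem:over} now yields
\[
X\ge\Omega(b^3)-O(b).
\]
For large $b$, the two estimates are incompatible. Hence $(d-2)\beta=O(1)$, which completes the proof of Proposition~\ref{prop:rsb}.\qed

\section{Proof of Proposition~\ref{prop:rs}}\label{sec:rs}
Throughout, $k=2$. In the first subsection we also allow $\beta=\infty$ with $d\le2$, in which case we set $g(x)=\log(1+e^x)$.

\subsection{Extremal boundary conditions}\label{sec:ext}
The neighbourhood of a typical variable of $\PHI$ converges to a Galton--Watson tree. In this tree, each variable has $\Po(d)$ child clauses, each clause has one child variable, and all signs are independent and uniform. Let $s_i$ and $s_i'$ be the signs of the root and of its $i$th child variable in their common clause. The log-likelihood ratios on a finite tree obey
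\[
\theta=\sum_is_i\,g(-s_i'\theta_i).
\]
The right hand side is monotone in each $\theta_i$. Starting from $\theta^{(0)}_\pm=\pm\infty$, define $\theta_+^{(\ell)}$ and $\theta_-^{(\ell)}$ recursively as its largest and smallest value over $\theta_i\in[\theta^{(\ell-1)}_{i,-},\theta^{(\ell-1)}_{i,+}]$. Under any feasible boundary condition at depth $\ell$, the log-likelihood ratio of the root lies in $[\theta_-^{(\ell)},\theta_+^{(\ell)}]$. These intervals decrease to an interval $[\theta_-,\theta_+]$, and $\theta_-$ has the law of $-\theta_+$.

We say that \emph{uniqueness} holds if $\theta_-=\theta_+$ almost surely. For finite $\beta$, uniqueness implies \eqref{eq:RS}. Indeed, with high probability the depth-$\ell$ neighbourhood of $x_1$ is a tree that does not contain $x_2$, and we can condition on the variables at its boundary and outside of it.

The variable $\theta_+$ is finite almost surely. For finite $\beta$ this is clear. For $\beta=\infty$, the recursion shows that $q=\pr(\theta_+=\infty)$ satisfies $q\le1-e^{-dq/2}$, so $q=0$. As $\theta_+\ge\theta_-$, also $\theta_+>-\infty$. Passing to the limit in the recursion, we find that $\theta_+$ is compound Poisson:
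\begin{equation}\label{eq:cp}
\E e^{i\xi\theta_+}=e^{-w(\xi)},\qquad w(\xi)=\int(1-e^{i\xi x})\,\Lambda(\mathrm dx),\qquad\Lambda=\tfrac d2\big(\mathrm{law}(g(\theta_+))+\mathrm{law}(-g(-\theta_+))\big).
\end{equation}
Let $a=\operatorname{Re}w$, which is positive almost everywhere. Define
\[
D(t)=\pr(\theta_-\le t<\theta_+),\qquad D_g(t)=D(g^{-1}(|t|))\,\mathbf 1\{0<|t|<\beta\}.
\]
Up to null sets, both functions are even. Uniqueness holds if either of them vanishes almost everywhere.

\begin{lemma}\label{lem:D}
If $D\in L^2$, then $D_g\in L^2$ and
\[
\|D_g\|_2^2\le\|D\|_2^2\le\frac{d^2}4\cdot\frac1{2\pi}\int e^{-2a(\xi)}|\hat D_g(\xi)|^2\dd\xi .
\]
For finite $\beta$, we have $D\in L^1\cap L^2$, and uniqueness holds if $\frac d2\tanh(\beta/2)<1$.
\end{lemma}

\begin{proof}
A change of variables gives $\int D_g^r=\int D(x)^r(g'(x)+g'(-x))\dd x$ for $r=1,2$. Here
\[
g'(x)+g'(-x)=\psi(x+\beta)-\psi(x-\beta)\le\tanh(\beta/2)\le1,
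\]
which proves the first inequality.

The function $D$ is the difference between the upper tail function of $\theta_+$ and that of its reflection. In the same way, $\frac d2D_g$ is the difference between the upper tail function of $\Lambda$ and that of its reflection. Taking Fourier transforms of the derivatives, we get
\[
i\xi\hat D=e^{-w}-e^{-\bar w},\qquad i\xi\,\tfrac d2\hat D_g=\bar w-w .
\]
Since $|e^{-w}-e^{-\bar w}|\le e^{-a}|w-\bar w|$, Plancherel's theorem gives the second inequality.

For finite $\beta$, $\theta_+$ is integrable, and $\int D=2\E\theta_+=\frac d2\int D_g\le\frac d2\tanh(\beta/2)\int D$.
\end{proof}

The lemma settles the case $d\le2$, and also the case $d\le3$, $\beta\le1$.

\subsection{Degrees close to the threshold}
Let $2<d\le3$ and $1\le\beta<\infty$. We first show that the fields cannot be too concentrated.

\begin{lemma}\label{lem:spread}
The variance $v=\int x^2\Lambda(\mathrm dx)$ of $\theta_+$ is $\Omega(\beta)$.
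\end{lemma}

\begin{proof}
Let $\chi$ be the eightfold convolution of $\mathbf 1_{[-1/16,1/16]}$, normalised so that $\chi(0)=1$. It is even, non-increasing on $[0,\infty)$ and zero outside $(-1/2,1/2)$. It is the characteristic function of a symmetric random variable $\eta$ with $\E\eta^4<\infty$. Put $\varphi(x)=1-\chi(x/\beta)$. By \eqref{eq:cp} and $a(\xi)\le v\xi^2/2$,
\[
\int\varphi\dd\Lambda-\E\varphi(\theta_+)\le\E\big[a(\eta/\beta)-1+e^{-a(\eta/\beta)}\big]\le\tfrac12\E\big[a(\eta/\beta)^2\big]=O(v^2/\beta^4).
\]

By \eqref{eq:g}, $g(x)\ge\min\{x,\beta/2\}$ for $x\ge0$. Therefore $\varphi(g(|x|))\ge\varphi(x)$ for all $x$. Moreover, $\theta_+=0$ if the root has no children, which has probability at least $e^{-3}$. As $d\ge2$ and $g(0)\ge1/3$,
\[
\int\varphi\dd\Lambda-\E\varphi(\theta_+)\ge\E\big[\varphi(g(|\theta_+|))-\varphi(\theta_+)\big]\ge e^{-3}\varphi(g(0))=\Omega(\beta^{-2}).
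\]
Comparing the two bounds proves the lemma.
\end{proof}

The function $D_g$ vanishes outside $[-\beta,\beta]$. Let $0<|x|\le\beta$ and $N=\lceil2\beta/|x|\rceil\le3\beta/|x|$. Then $D_g$ and its translate by $Nx$ are orthogonal, so the triangle inequality gives $2\|D_g\|_2^2\le N^2\|D_g-D_g(\cdot+x)\|_2^2$. Consequently,
\[
\frac1{2\pi}\int a\,|\hat D_g|^2\dd\xi=\frac12\int\|D_g-D_g(\cdot+x)\|_2^2\,\Lambda(\mathrm dx)\ge\frac v{9\beta^2}\|D_g\|_2^2 .
\]
Since $0\le a\le6$, we have $e^{-2a}\le1-a/7$. By Lemmas~\ref{lem:D} and~\ref{lem:spread},
\[
\|D_g\|_2^2\le\frac{d^2}4\big(1-\Omega(1/\beta)\big)\|D_g\|_2^2 .
\]
If $(d-2)\beta$ is below a small absolute constant, this forces $D_g=0$. This proves the proposition for $d\le3$.

\subsection{Large degrees}
For $d\ge3$, we have $\sqrt d/(d-2)\le3/\sqrt d$. So it suffices to prove \eqref{eq:RS} when $\beta\le1$ and $d\beta^2$ is small. In this subsection, $\langle\cdot\rangle$ denotes a Gibbs average, and $\dot\sigma_i=\sigma_i-\langle\sigma_i\rangle$.

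Obtain $\PHI^{(t)}$ from $\PHI$ by keeping each clause that contains $x_n$ independently with probability $t$. Let $i,j\in\{1,\dots,n-1\}$ be independent and uniform. For $\PHI^{(t)}$, define $\Gamma(t)=\E\langle\sigma_n\dot\sigma_j\rangle^2$. Then $\Gamma(0)=0$, and $\Gamma(1)$ is the quantity in \eqref{eq:RS}.

After a uniformly random relabelling of the variables, $\PHI^{(t)}$ has density $n^{-1}\sum_le^{(1-t)d}t^{\deg x_l}$ with respect to $\PHI$. This density tends to $1$ in $L^1$, uniformly in $t$. Hence, for $\PHI^{(t)}$,
\begin{equation}\label{eq:bulk}
\E\langle\sigma_n\dot\sigma_i\dot\sigma_j\rangle^2\le\E\langle\dot\sigma_i\dot\sigma_j\rangle^2=\Gamma(1)+o(1).
\end{equation}
To see the inequality, take two independent Gibbs samples $\sigma^1,\sigma^2$, and let $O$ be the average of $\dot\sigma_i^1\dot\sigma_i^2$ over $i$. The two expectations are $\E\langle\sigma_n^1\sigma_n^2O^2\rangle$ and $\E\langle O^2\rangle$.

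Now add a clause on $x_n$ and $x_i$ with uniform signs $s,s'$. Up to a constant, this multiplies the Gibbs weights by $1+\lambda T$, where
\[
T=s\sigma_n+s'\sigma_i-ss'\sigma_n\sigma_i,\qquad\lambda=\frac\zeta{4-\zeta}\le\min\{\beta,1/5\}.
\]
The new covariance of $\sigma_n$ and $\sigma_j$ is $\langle\dot\sigma_jG\rangle$, with
\[
G=\Big(\sigma_n-\frac{\langle\sigma_n(1+\lambda T)\rangle}{1+\lambda\langle T\rangle}\Big)\frac{1+\lambda T}{1+\lambda\langle T\rangle}=\dot\sigma_n+\lambda G_1+\lambda^2G_2 .
\]
Here $G_1$ and $G_2$ are uniformly bounded functions of $(\sigma_n,\sigma_i)$. The term $G_1$ is linear in $T$, so it has mean zero over $s,s'$. Each of $G_1,G_2$ is a linear combination of $1$, $\sigma_n$, $\dot\sigma_i$ and $\sigma_n\dot\sigma_i$ with bounded coefficients.

Averaged over the signs, the squared covariance therefore increases by at most
\[
O(\beta^2)\big(\langle\sigma_n\dot\sigma_j\rangle^2+\langle\dot\sigma_i\dot\sigma_j\rangle^2+\langle\sigma_n\dot\sigma_i\dot\sigma_j\rangle^2\big).
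\]
As $t$ grows, such clauses arrive at rate $d$. By \eqref{eq:bulk}, there is an absolute constant $C_2$ with
\[
\Gamma'(t)\le C_2d\beta^2\big(\Gamma(t)+\Gamma(1)+o(1)\big).
\]
Gronwall's lemma gives $\Gamma(1)\le(e^{C_2d\beta^2}-1)(\Gamma(1)+o(1))$. If $C_2d\beta^2<\log2$, then $\Gamma(1)\to0$. This completes the proof of Proposition~\ref{prop:rs}.\qed

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}
Let $\beta=\infty$, so that $g(x)=\log(1+e^x)$ and $g(x)-g(-x)=x$. Suppose that $d\le2$ and that a real random variable $\theta$ satisfies \eqref{eq:cp} in place of $\theta_+$. The identity $(1-\alpha)+(1-\alpha')=(1-\alpha\alpha')+(1-\alpha)(1-\alpha')$ then gives
\begin{equation}\label{eq:w}
w(\xi)=\frac d2\big(1-e^{-w(\xi)}\big)+\frac d2\,\E\Big[\big(1-e^{i\xi g(\theta)}\big)\big(1-e^{-i\xi g(-\theta)}\big)\Big].
\end{equation}
The expression in square brackets, divided by $\xi^2$, is bounded in absolute value by the bounded function $g(\theta)g(-\theta)$. As $\xi\to0$, it converges to this function, locally uniformly in $\theta$.

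Ad i): Let $d=2$ and $\theta=\theta_+$. Define $\pi_2$ as the law of $\psi(\theta_+)$, so that $\kappa=\E[g(\theta_+)g(-\theta_+)]\in(0,\infty)$. By \eqref{eq:w}, $w(\xi)^2/2\sim\kappa\xi^2$ as $\xi\to0$. Since $\operatorname{Re}w\ge0$,
\begin{equation}\label{eq:cauchy}
1-\E e^{i\xi\theta_+}\sim w(\xi)\sim\sqrt{2\kappa}\,|\xi| .
\end{equation}
The truncation inequality for characteristic functions gives $\pr(|\theta_+|>t)=O(1/t)$, and so $D\in L^2$. As $a>0$ almost everywhere, Lemma~\ref{lem:D} forces $D_g=0$. Thus uniqueness holds at $d=2$.

Suppose that $\PHI$ is satisfiable and that the depth-$\ell$ neighbourhood of a variable is a tree. Its marginal is an average over feasible boundary conditions, so it lies in $[\psi(\theta_-^{(\ell)}),\psi(\theta_+^{(\ell)})]$. For $d_n\to2$, the empirical distribution of the depth-$\ell$ neighbourhoods converges in probability to that of the tree with $d=2$. This remains true after conditioning on an event whose probability is bounded away from zero. Letting $\ell\to\infty$ proves i).

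Ad ii): By uniqueness, $\theta_+$ is symmetric. For a symmetric random variable $X$, the relation $1-\E e^{i\xi X}\sim c|\xi|$ as $\xi\to0$ implies $\pr(X>t)\sim c/(\pi t)$ as $t\to\infty$ \cite{Pit}. So ii) follows from \eqref{eq:cauchy}.

Ad iii): For $d<2$, let $\theta$ be such that $\psi(\theta)$ has law $\pi_d$. As $\pi_d$ is a fixed point of the density evolution \cite{2sat}, $\theta$ is symmetric and satisfies \eqref{eq:cp}. Its law lies stochastically between those of $\theta_-^{(\ell)}$ and $\theta_+^{(\ell)}$, which are continuous in $d$. Uniqueness at $d=2$ therefore gives $\pi_d\to\pi_2$. In particular, the laws of $\theta$ are tight as $d\uparrow2$.

Fix $z\ne0$ and put $\xi=\eps z$. Then $w(\xi)\ge0$ tends to zero, and \eqref{eq:w} reads
\[
\eps\,w(\xi)+\big(\tfrac12+o(1)\big)w(\xi)^2=(\kappa+o(1))\,\eps^2z^2 .
\]
It follows that
\[
\frac{1-\E e^{iz\eps\theta}}\eps\longrightarrow\sqrt{1+2\kappa z^2}-1 .
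\]
The limit is the exponent of a normal inverse Gaussian law, whose L\'evy measure has density $K_1(|x|/\sqrt{2\kappa})/(\pi|x|)$ \cite{BN}. Thus a sum of $\lfloor1/\eps\rfloor$ independent copies of $\eps\theta$ converges to this law. By the convergence criterion for null arrays \cite[Chapter~15]{Kal}, $\eps^{-1}\pr(\eps\theta\le-t)$ converges to the mass that the L\'evy measure gives to $(-\infty,-t]$. This limit is continuous in $t$, and $\psi(\theta)\le e^{-t/\eps}$ is equivalent to $\eps\theta\le-t+o(1)$. This proves iii).\qed

\end{document}
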